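# Reflection of a plasmon-polariton by a random impedance segment: the strong-fluctuation limit and the best attainable mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering of a TM-polarized surface plasmon-polariton wave (PPW) by a finite segment with perturbed surface impedance is studied without expansion in the perturbation. For Gaussian fluctuations of the reactance, the strong-fluctuation limit is found, with an error bound uniform in the segment length. On a lossless surface of reactance $\zeta_0''$, a long segment reflects the fraction $\zeta_0''^2/(1+\zeta_0''^2)$ of the incident power and radiates the rest. This corrects the total reflection predicted earlier. At every fixed strength of the fluctuations, the radiated fraction is shown to stay away from zero in probability as the segment grows, so Anderson localization does not produce a mirror either. Almost total reflection is nevertheless achieved by specially constructed profiles on a segment of any length. The smallest possible loss decreases exponentially with the edge-weighted amplitude of the profile, and the exact exponent is obtained.

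## I. Introduction

The impedance boundary condition reduces PPW scattering to an integral equation on the perturbed part of the interface. This equation is easily treated for single scattering. Multiple scattering is harder, because backscattering along the surface competes with leakage into the vacuum.

Tarasov, Iakushev, Melnik and Usatenko [1] argued that a random segment becomes a perfect mirror when the norm of the scattering operator is large. According to them, this happens for strong fluctuations, and also for arbitrarily weak ones if the metal is lossless. The prediction was developed in Ref. [2], where a second mirroring mechanism was attributed to Anderson localization, and the method was carried over to rough surfaces in Ref. [3]. The competition between localization and leakage had earlier been examined numerically and perturbatively [4].

Here we determine when mirroring occurs and how good it can be. Let $R$ and $P$ be the reflected and radiated fractions of the power, and let $\alpha=|\zeta_0''|$. There are three results.

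1. For fluctuations of strength $\sigma$ on a length $L$, the full set of scattering amplitudes approaches a deterministic limit with $R=\alpha^2/(1+\alpha^2)$. The mean square error is $O(\sigma^{-1}\ln\sigma+(kL)^{-5/2})$, see Eq. (20).
2. For every $\sigma_0>0$, the probability of $P\le\varepsilon$ tends to zero with $\varepsilon$, uniformly in $\sigma\ge\sigma_0$ and in all large $L$, see Eq. (22).
3. Among passive profiles with $k|\zeta(x)|\sqrt{x(L-x)}\le N$, the infimum of $1-R$ is $\exp[-2N\operatorname{arsinh}\alpha+O(N/\ln N)]$, see Eq. (32).

Several ingredients are known. The junction of two uniform reactances was solved by Kay [5], and Secs. V A and V B use the standard Wiener–Hopf method [6]. The junction formulas are rederived only because we need estimates for the currents. What is new is that they govern a random, sign-changing reactance of any large length. The equivalence of Cauchy averaging to absorption goes back to Lloyd [7] and is familiar for scattering matrices [8]. Splitting one variable off a Gaussian field is a device from the theory of Wegner estimates [9]. Chebyshev patterns are classical for antennas with freely prescribed currents [10]. In our problem the current must be induced in a passive surface of limited amplitude.

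## II. Problem statement

We measure lengths in units of $1/k$. The magnetic field satisfies

$$
(\Delta+1)H=0\quad(z>0),\qquad \big(\partial_zH+i[\zeta_0+\zeta(x)]H\big)\big|_{z=0}=0, \tag{1}
$$

where $\zeta$ vanishes outside $[0,L]$. We take the lossless background $\zeta_0=-i\alpha$, $\alpha>0$, for which the mirror criterion of Ref. [1] is always met. Its relation to a weakly lossy background is given in Sec. IV. The incident PPW is $e^{i\beta x-\alpha z}$, with $\beta=\sqrt{1+\alpha^2}$.

Put $V=i\zeta$. Passivity means $V''\equiv\operatorname{Im}V\ge0$. The random profiles considered are

$$
V(x)=\sigma w(x)+i\eta(x),\qquad 0\le x\le L. \tag{2}
$$

The deterministic function $\eta$, with $0\le\eta\le\sigma$, allows for ohmic loss in the segment and may be zero. The process $w$ is real, stationary and Gaussian, with zero mean and continuous realizations. Its correlator $W(x-x')=\langle w(x)w(x')\rangle$ obeys

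$$
W(0)=1,\qquad \int(1+|x|)\,|W|\,dx<\infty,\qquad \int W\,dx>0. \tag{3}
$$

Gaussian and exponential correlators with any correlation radius qualify. Zero-mean fluctuations of $\operatorname{Re}\zeta$ are excluded, since on a lossless background they would mean gain.

We write $\tilde f(q)=\int fe^{-iqx}dx$ and $d(x)=\min(x,L-x)$. Scalar products are antilinear in the first argument. Unless stated otherwise, the positive constants $C$, $c$ and $L_0$ depend only on $\alpha$ and $W$.

## III. General solution for the scattered field

Let $\gamma(q)=\sqrt{q^2-1}$ for $|q|>1$ and $\gamma(q)=-i\sqrt{1-q^2}$ for $|q|<1$. Expansion of the scattered field in the waves $e^{iqx-\gamma z}$ turns Eq. (1) into an equation for $u(x)=H(x,0)$,

$$
u=e^{i\beta x}+G*f,\qquad f=Vu. \tag{4}
$$

We call $f$ the current. With $K=\alpha+\gamma$, the propagator is

$$
\tilde G=\frac{1}{\gamma-\alpha-i0}=\frac{K}{q^2-\beta^2-i0},\qquad
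G(x)=\frac{i\alpha}{\beta}e^{i\beta|x|}+g(x),\qquad \tilde g=\frac1K . \tag{5}
$$

Continue $\gamma$ to the plane cut along $q=\pm p$, where $p=1+is$ and $s\ge0$. A zero of $K$ would require $q=\pm\beta$, but there $K=2\alpha$. Hence $|K|$ is comparable to $1+|q|$ everywhere, including the banks of the cuts. The jump of $1/K$ across a cut has modulus $2|\gamma(p)|/|p^2-\beta^2|\le Cs^{1/2}(1+s)^{-3/2}$. Folding the contour onto the cut gives

$$
|g(x)|\le C\ln(2/|x|)\quad(|x|\le1),\qquad |g(x)|\le C|x|^{-3/2}\quad(|x|\ge1). \tag{6}
$$

The waves emitted by a current are described by the vector

$$
\Gamma f=\Big(\frac\alpha\beta\tilde f(\beta),\ \frac\alpha\beta\tilde f(-\beta),\ \sqrt{\omega}\,\tilde f\Big)\in\mathbb C^2\oplus L^2(-1,1),\qquad
\omega(q)=\frac{\alpha}{\pi\beta}\frac{\sqrt{1-q^2}}{\beta^2-q^2}.
$$

The transmission, reflection and radiation amplitudes form the vector

$$
\psi=(t,r,A)=e_0+i\Gamma f,\qquad e_0=(1,0,0),\qquad R=|r|^2,\quad P=\|A\|^2. \tag{7}
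$$

By Eq. (5), $\operatorname{Im}G(x-y)$ is the kernel of $\Gamma^*\Gamma/\kappa$, where $\kappa=2\alpha/\beta$. Thus

$$
\|\Gamma f\|^2=\kappa\operatorname{Im}(f,G*f). \tag{8}
$$

For a general incoming vector $e$, the term $e^{i\beta x}$ in Eq. (4) is replaced by $(\beta/\alpha)\Gamma^*e$. Equation (8) then gives the power balance

$$
\|e+i\Gamma f\|^2+\kappa\int V''|u|^2dx=\|e\|^2. \tag{9}
$$

For passive $V\in L^{3/2}(0,L)$, the operator $u\mapsto G*(Vu)$ is compact on $C[0,L]$. For $e=0$, Eq. (9) forces the entire function $\tilde f$ to vanish on $(-1,1)$, so $f=0$ and $u=0$. By the Fredholm alternative, Eq. (4) is uniquely solvable. Its solution depends continuously on $V$, and analytically on a parameter that enters $V$ linearly.

The same argument shows that $P=0$ implies $f=0$, and hence $V=0$. Every nontrivial finite segment therefore radiates.

## IV. Weak fluctuations and vanishing dissipation

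Dissipation $\zeta_0'>0$ in the background replaces $\alpha$ by $\alpha+i\zeta_0'$ in Eq. (5). As $\zeta_0'\to0$, the kernel $G$ converges in $L^2(-L,L)$. For bounded $V$ the operator in Eq. (4) then converges in norm, so $r$ and $t$ tend to their lossless values.

By Eq. (6), the norm of this operator is at most $C(1+L)\sup|V|$. When that is below $1/2$, we have $|u|\le2$ and

$$
|r|\le 2L\sup|V|. \tag{10}
$$

The PPW is thus stable against small fluctuations, even without dissipation.

The operator norm used in Ref. [1] diverges because it integrates an undamped outgoing PPW over the whole axis, whereas only the field on the segment is rescattered. The derivation of $r=-1$ there also assumes that the non-polariton part of the field, $g*f$, vanishes on the surface outside the segment. This would make $\tilde f/K$ entire, which is impossible for $f\ne0$ because $K$ has branch points.

## V. Strong fluctuations of the impedance

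We compare the random segment with an *ideal* one, on which $u=0$. The comparison needs an averaging argument, because a large sign-changing reactance supports many resonances.

### A. The ideal half-line

On the real axis, $\ln(K/\sqrt{1+q^2})$ is even, Hölder continuous and $O(1/|q|)$. Its Cauchy integral gives a factorization $K=K_+K_-$ with $K_-(q)=K_+(-q)$. The factor $K_+$ is analytic in the upper half-plane, where its modulus is comparable to $(1+|q|)^{1/2}$. The formula $K_-=K/K_+$ continues $K_-$ to the plane with only the upper cut.

To find $|K_-|$, consider in the upper half-plane

$$
\Phi(q)=\big(\alpha-i\sqrt{1-q^2}\big)\,\overline{K_-(\bar q)}\big/K_+(q),
$$

with the principal square root. Its boundary value is $|K_-|^2$ for $q<1$ and $|K_-|^2(\alpha-\gamma)/(\alpha+\gamma)$ for $q>1$. Both are real, and $\Phi=O(1+|q|)$. By the reflection principle and Liouville's theorem, $\Phi$ is linear. Since $\Phi(\beta)=0$ and $\Phi(0)=|K(0)|=\beta$,

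$$
|K_-(q)|^2=\beta-q\qquad(q<1). \tag{11}
$$

Define a current $j$ by

$$
\tilde j(q)=\frac{2i\beta}{K_+(\beta)K_-(q)} .
$$

The jump of $1/K_-=K_+/K$ is bounded by $C\lambda(s)$, where $\lambda(s)=s^{1/2}/(1+s)$. Cauchy's formula shows that $j=0$ for $x<0$, and that for $x>0$

$$
j(x)=\int_0^\infty\rho(s)e^{ipx}ds,\qquad |\rho|\le C\lambda,\qquad |j(x)|\le C\mu(x),\quad \mu(x)=\frac{x^{-1/2}}{1+x}. \tag{12}
$$

The inversion contour for $G*j$ passes below $\beta$ and above $-\beta$. Above this contour, $\tilde G\tilde j$ has only the pole at $\beta$. Its residue gives $G*j=-e^{i\beta x}$ for $x\ge0$, so $j$ is the current of the ideal half-line.

By Eq. (11), the amplitudes $\psi_\infty=e_0+i\Gamma j$ satisfy

$$
t_\infty=0,\qquad r_\infty=-\frac{2\alpha}{K_+(\beta)^2},\qquad |r_\infty|^2=\frac{\alpha^2}{\beta^2},\qquad |A_\infty(q)|^2=\frac{2\beta\,\omega(q)}{\beta-q}. \tag{13}
$$

Integration over $q$ gives $P_\infty=1/\beta^2$.

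### B. The ideal strip

To cut the current off at $x=L$, introduce currents $Y_p$ by

$$
\tilde Y_p(q)=\frac{iK_+(p)\,(\beta-q)}{(p+\beta)(q+p)K_-(q)} .
$$

The product $\tilde G\tilde Y_p$ is analytic above the contour, so $G*Y_p=0$ for $x\ge0$. The pole at $q=-p$ gives $Y_p(x)=e^{-ipx}$ for $x<0$. For $x>0$, the cut gives

$$
Y_p(x)=\int_0^\infty B(s',s)e^{ip'x}ds',\qquad p'=1+is',\qquad |B(s',s)|\le C\lambda(s').
$$

We set

$$
j_L(x)=j(x)+\int_0^\infty\big[b_1(s)Y_p(x)+b_2(s)Y_p(L-x)\big]ds .
$$

The field $u_L=e^{i\beta x}+G*j_L$ vanishes on $[0,L]$. The current $j_L$ vanishes outside this interval provided

$$
b_1=-e^{ipL}Bb_2,\qquad b_2=-e^{ipL}(\rho+Bb_1).
$$

On $L^1(ds)$, the norm of $e^{ipL}B$ is at most $C\int\lambda e^{-sL}ds\le CL^{-3/2}$. For large $L$, iteration therefore solves these equations, and $|b_{1,2}|\le Cs^{1/2}e^{-sL}$. Since $\|Y_p\|_{L^1}\le C+1/s$, the integral defining $j_L$ converges in $L^1$.

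Next, $\int_{-1}^1\sqrt{1+q}\,|q+p|^{-2}dq\le Cs^{-1/2}$, so $\|\Gamma Y_p\|\le C(1+s^{-1/4})$. For $\psi_L=e_0+i\Gamma j_L$ we obtain

$$
\|\psi_L-\psi_\infty\|\le CL^{-5/4},\qquad |j_L(x)|\le C\mu(d(x)),\qquad \sup_{x\in\mathbb R}|u_L|\le C. \tag{14}
$$

The last bound follows from the second and Eq. (6).

### C. Averaging over the fluctuations

We first separate one Gaussian variable from $w$. Put

$$
\chi(x)=\frac1{\ell+|x|}+\frac1{\ell+|x-L|},\qquad\text{so that}\qquad |\chi(x-y)-\chi(x)|\le\frac{|y|}{\ell}\chi(x).
$$

By Eq. (3), we can fix $\ell$, independently of $L$, such that $W*\chi\ge\frac12\chi\int W$. The variance of $\int\chi w\,dx$ is then positive, and it is at most $\|W\|_{L^1}\|\chi\|_{L^2}^2\le C$.

Let $\xi$ be this integral normalized to unit variance, and let $\varphi(x)=\langle w(x)\xi\rangle$. Then

$$
w=w_\perp+\xi\varphi,\qquad \frac{c}{1+d(x)}\le\varphi(x)\le1\quad\text{on }[0,L]. \tag{15}
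$$

The process $w_\perp$ is independent of $\xi$, and $\langle w_\perp^2\rangle\le1$.

Fix $w_\perp$ and replace $\xi$ by a complex variable $\tau$. For $\operatorname{Im}\tau\ge0$ the profile is passive, so $\psi(\tau)$ is analytic and $\|\psi(\tau)\|\le1$. The standard Gaussian density is less than twice the Poisson kernel $1/[\pi(1+\xi^2)]$. Hence a nonnegative superharmonic function $U$ on the upper half-plane, with boundary values $U(\xi)$, satisfies

$$
\langle U(\xi)\rangle_\xi\le2U(i). \tag{16}
$$

Take any deterministic trial current $f_1\in L^2(0,L)$, and put $u_1=e^{i\beta x}+G*f_1$ and $\psi_1=e_0+i\Gamma f_1$. We use the harmonic function

$$
U(\tau)=1+\|\psi_1\|^2-2\operatorname{Re}(\psi_1,\psi(\tau))=\|\psi-\psi_1\|^2+\kappa\int V''|u|^2dx. \tag{17}
$$

The second form follows from Eq. (9). It shows that $U\ge\|\psi-\psi_1\|^2$.

At $\tau=i$ the surface absorbs, with $V''\ge\sigma\varphi$. The difference $v=u-u_1$ equals $G*(f-f_1)$, and $f-f_1=Vv+(Vu_1-f_1)$. Equation (8) gives

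$$
\|\psi-\psi_1\|^2+\kappa\int V''|v|^2=\kappa\operatorname{Im}(Vu_1-f_1,v)\le\frac\kappa2\int V''|v|^2+\frac\kappa2\int\frac{|Vu_1-f_1|^2}{V''}.
$$

Using $|u|^2\le2|v|^2+2|u_1|^2$ and $V''\le|V|^2/V''$, we get

$$
U(i)\le C\int_0^L\frac{|f_1|^2+|V|^2|u_1|^2}{V''}\,dx .
$$

At $\tau=i$, the average of $|V|^2$ over $w_\perp$ is at most $5\sigma^2$. Equations (15)–(17) therefore yield, for all $\sigma$ and $L$,

$$
\big\langle\|\psi-\psi_1\|^2\big\rangle\le C\int_0^L(1+d)\Big(\frac{|f_1|^2}{\sigma}+\sigma|u_1|^2\Big)dx. \tag{18}
$$

It remains to smooth the edge singularities of the ideal current. For $\sigma\ge2$, put $\delta=\sigma^{-2}$ and

$$
f_1(x)=\frac1\delta\int_0^\delta e^{i\beta y}j_{L-\delta}(x-y)\,dy .
$$

This averaging leaves $e^{i\beta x}$ unchanged, so $u_1$ is the same average of $u_{L-\delta}$. It is bounded by $C$ and vanishes on $[\delta,L-\delta]$. Also $|f_1|\le C\mu(d+\delta)$, whence $\int(1+d)|f_1|^2\le C\ln\sigma$, uniformly in $L$. For $|q|\le\beta$, the averaging multiplies the Fourier transform by $1+O(\delta)$. Thus

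$$
\big\langle\|\psi-\psi_1\|^2\big\rangle\le C\frac{\ln\sigma}{\sigma},\qquad \|\psi_1-\psi_\infty\|\le C(\sigma^{-2}+L^{-5/4}). \tag{19}
$$

This proves the first result. **For the ensemble (2), (3), all $\sigma\ge2$ and all $L\ge L_0$,**

$$
\boxed{\ \big\langle|t|^2+|r-r_\infty|^2+\|A-A_\infty\|^2\big\rangle\le C\Big(\frac{\ln\sigma}{\sigma}+L^{-5/2}\Big).\ } \tag{20}
$$

The harmonic $q=\cos\phi$ leaves the surface at the angle $\phi$. By Eq. (13), the limiting reflectance, radiated fraction and radiation pattern are

$$
R_\infty=\frac{\alpha^2}{1+\alpha^2},\qquad P_\infty=\frac1{1+\alpha^2},\qquad
\frac{dP_\infty}{d\phi}=\frac{2\alpha}{\pi}\frac{\sin^2\phi}{(\beta^2-\cos^2\phi)(\beta-\cos\phi)}. \tag{21}
$$

They depend neither on the correlator nor on the order in which $\sigma$ and $L$ grow.

## VI. Fluctuations of arbitrary strength

At moderate $\sigma$, localization might still be expected to make a very long segment a mirror. To exclude this, we begin with a deterministic statement.

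*For each $M$ there is $\varepsilon_M>0$ such that $P\ge\varepsilon_M$ whenever $L\ge1$ and*

$$
V''(x)\ge\frac1{M(1+x)},\qquad |V(x)|\le M(1+x)^{1/4}\qquad(0\le x\le L).
$$

Suppose instead that $P_n\to0$ along a sequence of such profiles. By Eq. (9), $\int|f_n|^2(1+x)^{-3/2}dx\le M^3/\kappa$. Pass to a subsequence along which $f_n$ converges weakly in this weighted space to some $f$, and $r_n\to r$. Then $f$ is supported in $[0,\infty)$, and $\tilde f=0$ on $(-1,1)$ as a distribution.

Multiply $f$ by a nonzero Schwartz function with spectrum in $(-\frac12,\frac12)$. The product lies in $L^2(0,\infty)$ and its transform vanishes on an interval. It is zero by the uniqueness theorem for the Hardy class. The multiplier is entire, so $f=0$.

For $0\le x\le1$, Eq. (4) can be written as

$$
u_n=e^{i\beta x}+r_ne^{-i\beta x}-\kappa\int_0^x\sin\beta(x-y)\,f_n(y)\,dy+g*f_n .
$$

By Eq. (6), $\int_0^\infty|g(x-y)|^2(1+y)^{3/2}dy$ is bounded for these $x$. The last two terms therefore tend to zero pointwise and boundedly. Hence $u_n$ converges in $L^2(0,1)$ to the nonzero function $e^{i\beta x}+re^{-i\beta x}$.

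Since $f_n\to0$ weakly, $\int_0^1f_n\bar u_n\,dx\to0$. But the imaginary part of this integral is at least $(2M)^{-1}\int_0^1|u_n|^2dx$, which has a positive limit. This contradiction proves the statement.

Now let $\sigma_0\le\sigma\le\sigma_1$. The maximum of $|w|$ over a unit interval has all moments, by Fernique's theorem. Stationarity and the Borel–Cantelli lemma then show that $\sup_{x\ge0}|w|(1+x)^{-1/4}$ is almost surely finite. Also $|w_\perp|\le|w|+|\xi|$.

By Eq. (15), the profile at $\tau=i$ therefore satisfies the hypotheses above outside an event of probability at most $\pi_M$. This event depends only on $w_\perp$, and $\pi_M\to0$ as $M\to\infty$, uniformly in $L$ and in $\sigma\in[\sigma_0,\sigma_1]$.

The function $U=\ln(1/P(\tau))$ is nonnegative and superharmonic, because $A(\tau)$ is analytic. Equation (16) and Markov's inequality give

$$
\operatorname{Prob}(P\le\varepsilon)\le\pi_M+\frac{2\ln(1/\varepsilon_M)}{\ln(1/\varepsilon)}\qquad(\sigma_0\le\sigma\le\sigma_1).
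$$

For $\sigma\ge\sigma_1$ we use Eq. (19). If $L_0$ and $\sigma_1$ are large enough, the radiative component of $\psi_1$ has norm at least $1/(2\beta)$. Consequently,

$$
\operatorname{Prob}\big(P\le1/(16\beta^2)\big)\le C\sigma_1^{-1}\ln\sigma_1\qquad(\sigma\ge\sigma_1).
$$

Choosing first $\sigma_1$, then $M$, and then $\varepsilon$, we obtain the second result. **For every $\sigma_0>0$,**

$$
\boxed{\ \lim_{\varepsilon\to0}\ \sup_{\sigma\ge\sigma_0,\ L\ge L_0}\operatorname{Prob}(P\le\varepsilon)=0,\qquad\text{hence}\qquad \sup_{\sigma\ge\sigma_0,\ L\ge L_0}\langle R\rangle<1.\ } \tag{22}
$$

## VII. The best attainable mirror

We now allow the profile to be chosen. Fix any $L=2a>0$ and center the segment at the origin. Let $\mathcal E(N)$ be the infimum of $1-R$ over passive profiles with

$$
|V(x)|\sqrt{a^2-x^2}\le N. \tag{23}
$$

By the continuity in $L^{3/2}$ noted in Sec. III, restricting to bounded profiles does not change the infimum. In this section $N$ is large, and constants depend on $\alpha$ and $L$.

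### A. Chebyshev representation

Put $x=a\cos\theta$, $F(\theta)=f(x)\,a\sin\theta$ and $c_l=\cos l\theta$. Let $\mathcal GF$ denote $G*f$ as a function of $\theta\in[0,\pi]$. We have

$$
1/K=(1+q^2)^{-1/2}-\alpha(1+q^2)^{-1}+O\big((1+|q|)^{-3}\big).
$$

The first two terms are the transforms of the Macdonald function $K_0(|x|)/\pi$ and of $-\alpha e^{-|x|}/2$. The remainder is the transform of a function with two derivatives in $L^2$. Thus $G=-\pi^{-1}\ln|x|+G_1$, where $d^2G_1/dx^2$ is a locally finite measure.

For $l\ge1$, the logarithmic kernel maps $c_l$ to $c_l/l$. The current corresponding to $c_l$ has first primitive $-\sin(l\theta)/l$ and second primitive $O(l^{-2})$. For $l\ge2$, both primitives vanish at the ends. Integration by parts in the convolution with $G_1$ gives

$$
\mathcal Gc_l=\frac{c_l}{l}+v_l,\qquad \sup|v_l|\le Cl^{-2},\qquad \sup|\partial_\theta v_l|\le Cl^{-1}. \tag{24}
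$$

The functions $\mathcal Gc_0$ and $\mathcal Gc_1$ are Lipschitz.

Let $\|\cdot\|_*$ be the sum of the moduli of the cosine coefficients. This norm is submultiplicative and dominates the supremum. Splitting the sum at index $l$ and applying the Cauchy–Schwarz inequality gives

$$
\|v_l\|_*\le Cl^{-3/2}. \tag{25}
$$

In particular, $\mathcal G$ is bounded both in this norm and in $L^2(0,\pi)$.

### B. Lower bound on the loss

We may assume $|r|\ge1/2$, since otherwise $1-R\ge3/4$. Norms of functions of $\theta$ in this subsection are those of $L^2(0,\pi)$.

By Eq. (24), the norm of $\mathcal G$ on the harmonics $l\ge n$ is at most $n^{-1}+Cn^{-3/2}$. Choose $n=\lceil N+C_1\sqrt N\rceil$ so that $N$ times this bound is at most $1-N^{-1/2}$. Let $F_<$ be the part of $F$ with $l<n$. Since $|F|\le N|u|$, Eq. (4) gives

$$
\|F\|\le CN^{3/2}(1+\|F_<\|).
$$

The harmonics $l\ge n$ of $e^{i\beta a\cos\theta}$ have norm $O(n^{-2})$. Hence $1/2\le|r|\le C\|F_<\|+Cn^{-2}\|F\|$. Together these inequalities imply $\|F_<\|\ge c$, and so

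$$
\|F\|\le CN^{3/2}\|F_<\|. \tag{26}
$$

Let $Q$ be the Taylor polynomial of $\tilde f$ at zero of degree $m-1$, where $n<m\le2n$. Put $Q_0=\max_{[-1,1]}|Q|$. Bernstein's inequality states that

$$
|Q(q)|\le Q_0\,\big|q+\sqrt{q^2-1}\big|^m, \tag{27}
$$

with the branch of larger modulus. On the unit circle this is at most $3^mQ_0$. Cauchy's estimates then give $|\int x^lf\,dx|\le l!\,3^mQ_0$ for $l<m$.

The cosine coefficients of $F$ are, up to normalization, $\int fT_l(x/a)\,dx$, where $T_l$ is the Chebyshev polynomial. The moduli of the coefficients of $T_l(x/a)$ sum to at most $C^l$. Hence $\|F_<\|\le C^nn!\,Q_0$. With Eq. (26), Taylor's formula yields

$$
\max_{[-\beta,\beta]}|\tilde f-Q|\le C\|F\|\frac{(a\beta)^m}{m!}\le C_2^{\,n}\,n^{-(m-n)}Q_0 .
$$

Take $m=n+\lceil C_3n/\ln n\rceil$, with $C_3$ so large that the right-hand side is at most $e^{-n}Q_0$. Equation (27) at $q=-\beta$ now gives $1/2\le|r|\le2(\alpha+\beta)^mQ_0$.

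The Markov brothers' inequality states that $|Q'|\le m^2Q_0$ on $[-1,1]$. So $|\tilde f|\ge Q_0/4$ on a subinterval of length $1/(2m^2)$. The integral of $\omega$ over this subinterval is at least $cm^{-3}$. Therefore

$$
1-R\ge P\ge c\,m^{-3}(\alpha+\beta)^{-2m},\qquad m=N+O(N/\ln N). \tag{28}
$$

### C. Profiles that attain the exponent

Introduce the real kernel $G^\flat(x)=\operatorname{Re}G(x)+(\alpha/\beta)\sin\beta x$. Suppose that real $V$ and $f$ satisfy

$$
f=V\,(G^\flat*f). \tag{29}
$$

Write $\Gamma f=(Z,\bar Z,X)$. For the incoming vector $e=(-iZ,0,-iX/2)$,

$$
\frac\beta\alpha\Gamma^*e+G*f=(\operatorname{Re}G)*f+\operatorname{Im}(Ze^{i\beta x})=G^\flat*f .
$$

Thus $f$ is the current excited by $e$, and the outgoing vector is $(0,i\bar Z,iX/2)$.

For real $V$, scattering preserves the norm, by Eq. (9). Removing the radiative part of $e$ therefore changes the outgoing vector by $\|X\|/2$ in norm. What remains incident is a pure PPW of amplitude $|Z|$, and the unreflected part of its output has norm at most $\|X\|$. Hence

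$$
1-R\le\|X\|^2/|Z|^2. \tag{30}
$$

We shall solve Eq. (29) with $\tilde f$ nearly proportional to $T_n(q)$. Here $n$ is a new large integer. The operator $\mathcal G^\flat$ associated with $G^\flat$ also obeys Eqs. (24) and (25), by the same proof.

*The approximate current.* The current corresponding to $c_l$ has transform $\pi(-i)^lJ_l(aq)$, where $J_l$ is the Bessel function. Taking its primitive divides the transform by $iq$ and acts on $F$ as

$$
Ic_l=\frac a{2l}(c_{l+1}-c_{l-1}),\qquad l\ge1 .
$$

Write

$$
2^{1-n}T_n(q)=\sum_{2\nu\le n}(-1)^\nu\tau_\nu q^{n-2\nu},\qquad
\tau_\nu=\frac{n\,(n-\nu-1)!}{4^\nu\nu!\,(n-2\nu)!}\le\frac{(n/4)^\nu}{\nu!},
$$

and put $F_0=\sum_\nu\tau_\nu I^{2\nu}c_n$. The transform of this current is $\pi(-i)^n2^{1-n}T_n(q)\,q^{-n}J_n(aq)$. For $|q|\le\beta$ it equals

$$
\Lambda_nT_n(q)\,[1+O(1/n)],\qquad |\Lambda_n|=2\pi(a/4)^n/n!.
$$

We have $\|I^{2\nu}c_n\|_*\le a^{2\nu}(n-2\nu)!/n!\le(3a/n)^{2\nu}$. Thus the term $\nu=1$ of $F_0$ has norm $O(1/n)$ and contains only harmonics $l\ge n-2$. The terms $\nu\ge2$ have total norm $O(n^{-2})$. By Eqs. (24) and (25),

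$$
F_0=c_n+\epsilon_0,\qquad n\mathcal G^\flat F_0=c_n+\epsilon_1,\qquad \|\epsilon_0\|_*+\|\epsilon_1\|_*\le Cn^{-1/2}.
$$

*The exact solution.* We seek

$$
F=F_0+h,\qquad V=\frac{n\,[1+b(\theta)]}{\sqrt{a^2-x^2}},
$$

with real $h$ and $b$, where $h$ contains only harmonics $l\ge2n$. On these harmonics $n\mathcal G^\flat=D+E$, where $Dc_l=(n/l)c_l$. In the norm $\|\cdot\|_*$, the operators satisfy $\|D\|\le1/2$ and $\|E\|\le Cn^{-1/2}$. Equation (29) becomes

$$
(1-D)h-bc_n=\epsilon_1-\epsilon_0+Eh+b\,(\epsilon_1+Dh+Eh). \tag{31}
$$

The left-hand side equals any prescribed real series $y=\sum y_lc_l$ if we take

$$
b=-2\sum_{l<2n}y_lc_{n+l},\qquad
h=(1-D)^{-1}\Big[\sum_{l\ge2n}y_lc_l-\sum_{l<2n}y_lc_{2n+l}\Big].
$$

Both expressions are linear in $y$ and have norm at most $2\|y\|_*$. After their substitution, Eq. (31) is a fixed-point equation for $y$. Its constant term and its linear part are $O(n^{-1/2})$, and its quadratic part is bounded uniformly in $n$. For a suitable $C_4$ and large $n$, the map is a contraction of the ball $\|y\|_*\le C_4n^{-1/2}$.

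The fixed point gives a real profile that satisfies Eq. (29), with $|V|\sqrt{a^2-x^2}\le n+C\sqrt n$.

For $|q|\le\beta$, the correction $h$ changes $\tilde f$ by at most $C(a\beta/2)^{2n}/(2n)!=o(|\Lambda_n|)$. Since $|T_n|\le1$ on $[-1,1]$ and $T_n(\beta)\ge(\alpha+\beta)^n/2$, Eq. (30) gives

$$
1-R\le C(\alpha+\beta)^{-2n}.
$$

Condition (23) holds with $n=\lfloor N-C\sqrt N\rfloor$, and $\ln(\alpha+\beta)=\operatorname{arsinh}\alpha$. Together with Eq. (28), this proves the third result. **For every $L>0$ and all sufficiently large $N$,**

$$
\boxed{\ -\frac{CN}{\ln N}\ \le\ \ln\mathcal E(N)+2N\operatorname{arsinh}\alpha\ \le\ C\sqrt N .\ } \tag{32}
$$

## VIII. Discussion

Two features of the picture in Ref. [1] survive: under strong fluctuations the scattering becomes deterministic, and a long segment transmits nothing. However, the power is divided according to Eq. (21). For the value $\zeta_0''=-0.25$ used in that work, the limiting reflectance is $1/17$, and $16/17$ of the power is radiated. Equation (22) shows that lengthening the segment cannot make the reflection total at any fixed strength. For the ensembles (2), (3), this also excludes perfect mirroring by the localization mechanism of Ref. [2].

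Almost perfect mirroring does occur for the resonant profiles of Sec. VII, even on a segment much shorter than the wavelength. Their exponent $2\operatorname{arsinh}|\zeta_0''|$ is independent of the length, and no passive profile in the class (23) has a larger one. At fixed $L$, Eq. (32) also implies that every passive profile with $|\zeta|\le\zeta_{\max}$ obeys

$$
1-R\ge\exp\big[-(1+o(1))\,kL\,\zeta_{\max}\operatorname{arsinh}|\zeta_0''|\big],\qquad \zeta_{\max}\to\infty .
$$

We do not claim that the exponent is sharp for this unweighted constraint.

The results concern the impedance model at one frequency, and the constants in the error terms have not been evaluated. Large $\sigma$ and $N$ correspond to structured surfaces rather than flat noble metals, whereas Eq. (22) also covers small fixed $\sigma$. The joint limit $\sigma\to0$, $L\to\infty$ and the effect of ohmic loss on the optimal profiles are not treated here.
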